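# A short proof of strong comparison and symmetry for the fractional $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give elementary proofs of the strong comparison principle and the symmetry theorem of Biswas, Roy and Sen. The comparison principle follows from one test function and one linear differential inequality. The symmetry theorem follows from one inequality at a single point. Both results are also strengthened. Strong comparison holds for continuous sub- and supersolutions of $(-\Delta_p)^su=f(x,u)$ for all $0<s<1<p<\infty$ and all continuous $f$. For $2\le p<2/(1-s)$, symmetry needs no differentiability of the solution, no smoothness of the domain and no sign condition on $f(0)$.

## 1. Introduction

Let $n\ge1$, $0<s<1<p<\infty$, and let $\Omega\subset\mathbb R^n$ be open and nonempty. Write
$$J(t)=|t|^{p-2}t,\qquad k=k(x,y)=|x-y|^{-n-sp},\qquad \delta u=u(x)-u(y).$$
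For $f\in C(\Omega\times\mathbb R)$ we consider
$$(-\Delta_p)^su=f(x,u)\quad\text{in }\Omega. \tag{1.1}$$
A *subsolution* is a function $u:\mathbb R^n\to\mathbb R$ in $C(\Omega)\cap W^{s,p}_{\rm loc}(\Omega)$, with $\int|u(y)|^{p-1}(1+|y|)^{-n-sp}dy<\infty$, such that
$$\frac12\iint J(\delta u)\,\delta\psi\;k\,dx\,dy\le\int f(x,u)\,\psi\,dx\qquad\text{for all }0\le\psi\in C_c^\infty(\Omega). \tag{1.2}$$
A *supersolution* satisfies the reverse inequality, and a *solution* satisfies both. For reflections we write
$$\Sigma_\lambda=\{x_1<\lambda\},\quad T_\lambda=\{x_1=\lambda\},\quad x^\lambda=(2\lambda-x_1,x'),\quad u_\lambda(x)=u(x^\lambda).$$

### Known results

The strong comparison principle says that if a subsolution $u$ and a supersolution $v\ge u$ touch at a point of $\Omega$, then they coincide. Jarohs [6] proved it for $sp<p-1$ and a homogeneous lower order term, under boundedness or Hölder assumptions. Iannizzotto, Mosconi and Papageorgiou [4] treated positive sub- and supersolutions of Dirichlet problems.

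Biswas, Roy and Sen [1, Theorem 3.8] proved it for $p>2$ and $f$ locally Lipschitz in $u$, in each of two cases:

* **(a)** $sp<p-1$, and $u,v$ are locally Hölder with an exponent greater than $sp/(p-1)$;
* **(b)** $sp>p-2$, $u,v$ are locally Lipschitz, $u\in C^1(\Omega)$, and $\{\nabla u=0\}\Subset\Omega$.

Without the last condition in (b), they exclude contact at points where $\nabla u\neq0$ [1, Theorem 3.1]. Their Theorem 3.8 also states that, for bounded $\Omega$ and $u,v$ continuous near $\overline\Omega$, strict inequality on $\partial\Omega$ implies strict inequality in $\Omega$. They prove a version for reflections [1, Theorem 4.4]. Finally, they prove symmetry of positive solutions $u\in C^1(\Omega\setminus T_0)$ of the Dirichlet problem in strictly convex symmetric $C^{1,1}$ domains when $f(0)\ge0$ [1, Theorem 5.1].

Their proofs use a comparability theorem for degenerate kernels, a logarithmic estimate, De Giorgi iteration, viscosity solutions and a Hopf lemma.

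More recently, Li and Wang [8] proved strong comparison for all $s$ and $p$ when $f=0$. They work with test functions of the form $\eta^m(v-u+\varepsilon)^{-q}$, and use interior regularity and solvability of the Dirichlet problem. Symmetry of weak solutions was proved by Ye and Zhang [10] for $1/(1-s)<p<2$, and by Xu and Yang [9] in a ball for $1<p\le2$. The moving plane method for $C^{1,1}$ solutions is due to Chen and Li [2].

### Results

**Theorem 1 (strong comparison).** *Let $1<p<\infty$ and let $f$ be continuous.*

*(i) Let $u$ be a subsolution and $v$ a supersolution of (1.1), with $u\le v$ a.e. in $\mathbb R^n$. If $u(x_0)=v(x_0)$ for some $x_0\in\Omega$, then $u=v$ a.e. in $\mathbb R^n$.*

*(ii) Let $f$ be independent of $x$, and let $u$ be a solution with $u\le u_\lambda$ a.e. in $\Sigma_\lambda$. If $u(x_0)=u_\lambda(x_0)$ for some $x_0\in\Sigma_\lambda$ with $x_0,x_0^\lambda\in\Omega$, then $u=u_\lambda$ a.e. in $\mathbb R^n$.*

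**Theorem 2 (symmetry).** *Let $p\ge2$ and let $f:\mathbb R\to\mathbb R$ be locally Lipschitz. Let $\Omega$ be bounded, symmetric about $T_0$ and convex in the $x_1$-direction. Let $u\in C(\mathbb R^n)$ solve $(-\Delta_p)^su=f(u)$ in $\Omega$, with $u>0$ in $\Omega$ and $u=0$ outside $\Omega$. Assume one of the following:*

* **(A)** $sp>p-2$;
* **(B)** *$\Omega$ is convex, $f(0)\ge0$, and $u\in C^1(\Omega\setminus T_0)$.*

*Then $u$ is even in $x_1$, and strictly increasing in $x_1$ in $\Omega\cap\Sigma_0$.*

### What is new

**Simpler proofs.** Sections 2–4 prove Theorems 3.1, 3.8 and 5.1 of [1] in full, using only mollification and basic measure theory. They involve no iteration, Sobolev inequality, regularity theory, viscosity solutions or imported Hopf lemma. The main point is that the test function $(t-(v-u)-\varepsilon|x-x_0|)_+$ requires only an upper bound on the linearized kernel, so critical points of $u$ play no role.

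**Stronger statements.** The additional argument in Section 5 gives Theorem 1 for merely continuous functions and all $p>1$. This extends [8, Theorem 1.3] from $f=0$ to every continuous $f$, without regularity or existence theory. Theorem 2(A) removes the $C^1$ hypothesis throughout the range $2\le p<2/(1-s)$. The auxiliary regularity result [1, Theorem 5.3], which serves to verify that hypothesis, is therefore not needed, and we do not reprove it.

**Borrowed ideas.** Treating the distant part of $v-u$ as a positive source is standard; see [5, 6]. Differential inequalities for integrals of truncations are classical [7, Chapter 2]. Section 4 uses the kernel splitting of [2] and, in case (B), the case distinction of [1]. Playing two powers of the distance to the plane against each other appears for $p\le2$ in [9]. Section 5 uses De Giorgi's iteration.

## 2. Preliminaries

Positive constants $c,C$ may depend on the data, on $u,v$ and on fixed balls. They never depend on the parameters $\varepsilon,t,\tau,j,r$ below.

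For $a\in\mathbb R$ and $b>0$,
$$c\,(|a|+b)^{p-2}b\le|J(a\pm b)-J(a)|\le C\,(|a|+b)^{p-2}b. \tag{2.1}$$
Indeed, by homogeneity we may take $|a|+b=1$. The difference quotient extends to a positive continuous function on the compact set $\{|a|+b=1,\ b\ge0\}$.

A *test function* will be any nonnegative $\psi\in W^{s,p}_{\rm loc}(\Omega)$ with compact support in $\Omega$, extended by zero. Such a $\psi$ lies in $W^{s,p}(\mathbb R^n)$. By Hölder's inequality and the tail condition, the integrals in (1.2) converge absolutely for $\psi$, and (1.2) extends to $\psi$ by mollification.

Given a subsolution $u$ and a supersolution $v$, put
$$w=v-u,\qquad g(x)=f(x,u(x))-f(x,v(x)),\qquad D(x,y)=J(\delta u)-J(\delta v).$$
Then $D$ is antisymmetric, and **$D(x,y)$ has the sign of $w(y)-w(x)$**.

Subtract the inequalities for $u$ and $v$. If the test function $\psi$ vanishes outside a measurable set $E\subset\Omega$, we get
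$$\frac12\iint_{E\times E}D\,\delta\psi\;k+\int_E\psi\,H_E\le0,\qquad H_E(x):=\int_{E^c}D(x,y)\,k(x,y)\,dy-g(x). \tag{2.2}$$
By Fubini's theorem, the integral defining $H_E(x)$ converges absolutely for a.e. $x$ with $\psi(x)>0$.

## 3. Strong comparison

The next lemma gives the inequality one would obtain by evaluating both equations at a contact point.

**Lemma 3 (contact lemma).** *Let $u$ be a subsolution and $v$ a supersolution. Suppose that $w\ge0$ in $B=B_R(x_0)\Subset\Omega$ and $w(x_0)=0$. Then*
$$\int_{B^c}\big[J(u(x_0)-u(y))-J(u(x_0)-v(y))\big]\,k(x_0,y)\,dy\le0. \tag{3.1}$$

In this section we prove the lemma under the hypothesis
$$p\ge2,\qquad u,v\in C^{0,\alpha}(\overline B)\ \text{ for some }\alpha\in(0,1]\text{ with }\alpha(p-2)+2>sp. \tag{H}$$
This covers both cases of [1]. In case (a), $\alpha(p-2)+2>\alpha(p-1)>sp$. For locally Lipschitz functions, and hence in case (b), take $\alpha=1$. Section 5 removes (H).

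**Proof under (H).**

*Step 1: the test function.* This step does not use (H). Take $x_0=0$. Since $g(0)=0$, the left side of (3.1) equals $H_B(0)$. Suppose it is positive. By dominated convergence, $H_B$ is continuous in $B$. Hence $H_B\ge c_0>0$ on some ball $B_\rho$ with $\rho<R$.

For $0<\varepsilon<1$ and $0<t\le\varepsilon\rho$, put
$$\psi_t=(t-w-\varepsilon|x|)_+\mathbf 1_B,\qquad E_t=\{\psi_t>0\}\subset B_\rho.$$
Then $\psi_t$ is a test function, and (2.2) with $E=B$ gives
$$c_0\int\psi_t\le-\frac12\iint_{B\times B}D\,\delta\psi_t\;k. \tag{3.2}$$
Moreover, for $x,y\in B$,
$$\delta\psi_t>0\quad\Longrightarrow\quad\delta\psi_t+\delta w\le\varepsilon|x-y|. \tag{3.3}$$
Indeed, in that case $\psi_t(x)=t-w(x)-\varepsilon|x|$, while $\psi_t(y)\ge t-w(y)-\varepsilon|y|$.

*Step 2: a differential inequality.* Consider a pair $x,y\in B$ with $-D\,\delta\psi_t>0$. After exchanging $x$ and $y$ if necessary, $\delta\psi_t>0$ and $D<0$, so $\delta w>0$. By (3.3), both $\delta\psi_t$ and $\delta w$ are at most $\varepsilon|x-y|$. Thus (2.1) and (H) give, on all of $B\times B$,
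$$-D\,\delta\psi_t\le C\varepsilon^2|x-y|^{\alpha(p-2)+2}\big(\mathbf 1_{E_t}(x)+\mathbf 1_{E_t}(y)\big).$$
Let $F(t)=\int\psi_t=\int_0^t|E_\tau|\,d\tau$. Since $\alpha(p-2)+2>sp$, inserting the last bound in (3.2) yields
$$F(t)\le C_1\varepsilon^2|E_t|=C_1\varepsilon^2F'(t)\qquad\text{for a.e. }t\in(0,\varepsilon\rho).$$
So $e^{-t/(C_1\varepsilon^2)}F(t)$ is nondecreasing, and
$$F(\varepsilon\rho/2)\le e^{-\rho/(2C_1\varepsilon)}F(\varepsilon\rho)\le\rho|B|\,e^{-\rho/(2C_1\varepsilon)}.$$
On the other hand, $w(0)=0$ gives $w(x)+\varepsilon|x|\le C|x|^\alpha$ in $B$. Hence $\psi_{\varepsilon\rho/2}\ge\varepsilon\rho/4$ on a ball of radius $c\varepsilon^{1/\alpha}$, and
$$F(\varepsilon\rho/2)\ge c\,\varepsilon^{1+n/\alpha}.$$
The two bounds are incompatible as $\varepsilon\to0$. ∎

**Proof of Theorem 1 from Lemma 3.** (i) The integrand in (3.1) is nonnegative, and it is positive where $v>u$. So $u=v$ a.e. outside $B_R(x_0)$. Let $R\to0$.

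(ii) Both $u$ and $v=u_\lambda$ are solutions near $x_0$. Take a small ball $B=B_R(x_0)\Subset\Sigma_\lambda$, and let $Q(y)$ be the bracket in (3.1). Then $Q\ge0$ a.e. in $\Sigma_\lambda$ and $Q(y^\lambda)=-Q(y)$. So (3.1) reads
$$\int_{\Sigma_\lambda\setminus B}Q(y)\big[k(x_0,y)-k(x_0,y^\lambda)\big]dy\le\int_BQ(y)\,k(x_0,y^\lambda)\,dy.$$
The kernel difference is positive, and the right side tends to $0$ as $R\to0$. Hence $Q=0$ a.e., that is, $u=u_\lambda$ a.e. ∎

When a sublevel set of $w$ is already relatively compact, the term $\varepsilon|x|$ is unnecessary.

**Lemma 4.** *Let $u$ be a subsolution and $v$ a supersolution in an open set $U$. Suppose that, for some $t\in\mathbb R$, the set $E=\{x\in U:w(x)<t\}$ is nonempty and $E\Subset U$. Then there is $x\in E$ such that*
$$\int_{E^c}D(x,y)\,k(x,y)\,dy\le g(x),$$
*and the integral converges absolutely.*

**Proof.** Use $\psi=(t-w)_+\mathbf 1_U$ in (2.2). On $E\times E$ we have $D\,\delta\psi=-D\,\delta w\ge0$, so $\int_E\psi H_E\le0$. Since $E$ is open and $\psi>0$ on $E$, the claim follows. ∎

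**The last assertion of [1, Theorem 3.8].** This follows from Theorem 1, but Lemma 4 proves it without Section 5. Let $\Omega$ be bounded and let $w\ge0$ be continuous on $\overline\Omega$, with $w>0$ on $\partial\Omega$. Suppose that $w$ has a zero in $\Omega$.

Put $S_t=\{x\in\Omega:w(x)<t\}$, and fix $\tau>0$ with $S_\tau\Subset\Omega$. For $0<t<\tau$, take $x_t\in S_t$ from Lemma 4. Since $D(x_t,\cdot)\ge0$ on $S_\tau\setminus S_t$,
$$\int_{S_\tau^c}D(x_t,y)\,k(x_t,y)\,dy\le g(x_t).$$
Along a sequence $t\to0$, the points $x_t$ converge to a zero $x_0\in S_\tau$ of $w$. By dominated convergence, $\int_{S_\tau^c}D(x_0,y)k(x_0,y)\,dy\le0$. But this integrand is nonnegative, and positive on $\Omega\setminus S_\tau$, a set of positive measure. This contradiction shows that $w>0$ on $\overline\Omega$. ∎

## 4. Symmetry: proof of Theorem 2

Put $w_\lambda=u_\lambda-u$ and $\ell=\sup_{x\in\Omega}x_1$. First note that
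$$\text{for every }\lambda<0,\quad w_\lambda\text{ is positive somewhere in }\Sigma_\lambda. \tag{4.1}$$
Indeed, take $z\in\Omega$ with $z_1>\max\{0,\ell+2\lambda\}$. Then $z^\lambda\in\Sigma_\lambda\setminus\Omega$, so $w_\lambda(z^\lambda)=u(z)>0$.

For $\lambda\le-\ell$ we have $u=0$, and hence $w_\lambda\ge0$, in $\Sigma_\lambda$. Define
$$\lambda^*=\sup\{\mu\le0:\ w_\lambda\ge0\text{ in }\Sigma_\lambda\text{ for all }\lambda\le\mu\}.$$
By continuity, $w_{\lambda^*}\ge0$ in $\Sigma_{\lambda^*}$.

Suppose that $\lambda^*<0$. Then there are negative numbers $\lambda_j\downarrow\lambda^*$ such that $w_{\lambda_j}$ is negative somewhere in $\Sigma_{\lambda_j}$. Steps 1–3 derive a contradiction.

### Step 1: an inequality at one point

Fix $\lambda=\lambda_j$, and write $\Sigma=\Sigma_\lambda$, $v=u_\lambda$, $w=w_\lambda$. The reflection of $U=\Omega\cap\Sigma$ lies in $\Omega$, so $u$ and $v$ are both solutions in $U$.

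Choose $t<0$ so that $E=\{y\in\Sigma:w(y)<t\}$ is nonempty. Then $E\Subset U$, because $u\ge-t>0$ on $\overline E$ and $w=0$ on $T_\lambda$. Let $x\in E$ be given by Lemma 4, and put
$$h=-w(x)>0,\qquad d=\lambda-x_1>0.$$
Since $f$ is Lipschitz on the range of $u$, we have $g(x)\le Ch$.

Define $P(y)=J(u(x)-u(y))-J(v(x)-u(y))$. By (2.1),
$$P(y)\ge c\,h\,\big(h+|u(x)-u(y)|\big)^{p-2}.$$
For every $y$,
$$D(x,y)+D(x,y^\lambda)=P(y)+P(y^\lambda)\ge P(y^\lambda).$$
For $y\in E$ we also have $D(x,y^\lambda)\ge P(y^\lambda)$, because $u(y)>u(y^\lambda)$. Reflecting the part of the integral in Lemma 4 that lies over $\Sigma^c$ therefore gives
$$\int_{\Sigma\setminus E}D(x,y)\big[k(x,y)-k(x,y^\lambda)\big]dy+\int_{\Sigma^c}P(y)\,k(x,y)\,dy\le Ch.$$
For $y\in\Sigma\setminus E$ we have $w(y)-w(x)\ge w_+(y)$, so $D(x,y)\ge c\,w_+(y)^{p-1}$ by (2.1). Also $w_+=0$ on $E$. Hence
$$\int_\Sigma w_+(y)^{p-1}\big[k(x,y)-k(x,y^\lambda)\big]dy+h\int_{\Sigma^c}\big(h+|u(x)-u(y)|\big)^{p-2}k(x,y)\,dy\le Ch. \tag{4.2}$$
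Both integrands are nonnegative.

### Step 2: the case $sp>p-2$

Now write $x_j,h_j,d_j$ for the quantities of Step 1. By (4.1), there is a fixed closed ball $K\subset\Sigma_{\lambda^*}$ on which $w_{\lambda_j}\ge c$ for large $j$. The identity
$$|x_j-y^{\lambda_j}|^2-|x_j-y|^2=4d_j(\lambda_j-y_1)$$
and the mean value theorem give $k(x_j,y)-k(x_j,y^{\lambda_j})\ge c\,d_j$ for $y\in K$. By scaling, $\int_{\Sigma_{\lambda_j}^c}k(x_j,y)\,dy=c\,d_j^{-sp}$. So the two terms of (4.2) yield
$$d_j\le Ch_j,\qquad h_j^{p-2}\le Cd_j^{sp}. \tag{4.3}$$

Pass to a subsequence with $x_j\to x^*\in\overline\Omega\cap\overline{\Sigma_{\lambda^*}}$. Then $0<h_j\to-w_{\lambda^*}(x^*)\le0$. Hence $h_j\to0$, so $d_j\to0$ and $x^*\in T_{\lambda^*}$.

By (4.3), $h_j^{p-2}\le Ch_j^{sp}$. If $sp>p-2$, this is already a contradiction.

### Step 3: the case $sp\le p-2$

Here (B) holds and $p>2$.

*Suppose that $x^*\in\Omega$.* Since $\lambda^*<0$, the function $u$ is $C^1$ near $x^*$. From $w_{\lambda^*}\ge0$ in $\Sigma_{\lambda^*}$ we get $\partial_1u(x^*)\ge0$. Therefore
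$$\frac{h_j}{2d_j}=\frac{u(x_j)-u(x_j+2d_je_1)}{2d_j}\longrightarrow-\partial_1u(x^*)\le0.$$
This contradicts $d_j\le Ch_j$.

*Suppose that $x^*\in\partial\Omega$.* Then $u(x^*)=0$. Dividing (4.2) by $h$ and applying Fatou's lemma to the second term gives
$$\int_{\{y_1>\lambda^*\}}u(y)^{p-2}\,k(x^*,y)\,dy<\infty. \tag{4.4}$$
The open convex set $V=\Omega\cap\{\lambda^*<y_1<0\}$ has $x^*$ in its closure. Shrinking a fixed ball of $V$ towards $x^*$, we get for all small $r$ a ball $B_r(z_r)\Subset V$ with $|z_r-x^*|\le Cr$.

Let $\phi_r(y)=(1-|y-z_r|/r)_+$. The quotient $u/\phi_r$ attains its minimum $m_r>0$ over $B_r(z_r)$ at some point $\xi_r$. Since $u\ge m_r/2$ on $B_{r/2}(z_r)$, (4.4) gives $m_r^{p-2}r^{-sp}\le C$. Consequently $m_r\to0$ and $m_r^{p-1}r^{-sp}\to0$ as $r\to0$.

The equation holds pointwise in $V$. Indeed, $u$ is bounded, $u\in C^1(V)$ and $sp<p-1$. So $\int J(u(x)-u(y))k(x,y)\,dy$ converges absolutely, locally uniformly for $x\in V$, and is continuous there. By the weak formulation and Fubini's theorem, it equals $f(u(x))$.

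Since $u\ge m_r\phi_r$ in $\mathbb R^n$ with equality at $\xi_r$,
$$u(\xi_r)-u(y)\le m_r\min\{1,|\xi_r-y|/r\}\qquad\text{for all }y.$$
Splitting the integrand at $\xi_r$ into its positive and negative parts, we obtain
$$f(u(\xi_r))\le Cm_r^{p-1}r^{-sp}-\int\big(u(y)-u(\xi_r)\big)_+^{p-1}k(\xi_r,y)\,dy.$$
As $r\to0$ we have $\xi_r\to x^*$, and Fatou's lemma gives
$$f(0)\le-\int u(y)^{p-1}k(x^*,y)\,dy<0.$$
This contradicts (B).

### Step 4: conclusion

We have shown that $\lambda^*=0$, so $u\le u_0$ in $\Sigma_0$. The same argument applied to $u_0$ gives the reverse inequality. Thus $u$ is even in $x_1$.

Let $a<b<0$ with $(a,x')\in\Omega$, and put $\lambda=(a+b)/2$. Then $w_\lambda\ge0$ in $\Sigma_\lambda$, and $w_\lambda\not\equiv0$ by (4.1). Theorem 1(ii) gives $u(a,x')<u(b,x')$. ∎

Under (B), both $u$ and $u_\lambda$ are $C^1$ near $(a,x')$, so the last step uses Lemma 3 only under (H). **The proofs of Theorems 3.1, 3.8 and 5.1 of [1] are therefore complete at this point.**

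## 5. The contact lemma for continuous functions

We now prove Lemma 3 for all $p>1$ without (H). This is needed only for the full generality of Theorem 1 and for strict monotonicity in Theorem 2(A).

We use the fractional Sobolev embedding [3, Proposition 2.1 and Theorem 6.7]: for a ball $B$, $0<\sigma<1$ and $1\le q<\infty$, the space $W^{\sigma,q}(B)$ embeds continuously in $L^m(B)$ for some $m>q$.

Argue by contradiction as in Step 1 of Section 3, so that (3.2) and (3.3) hold. Put
$$\gamma=\min\{p,2\},\quad q=\max\{p,2\},\quad \eta=\varepsilon|x-y|,\quad G(b)=(|\delta u|+b)^{p-2}b^2,$$
with $G(0)=0$. For each pair $(x,y)$, the function $G$ is increasing and $G(2b)\le2^qG(b)$.

**Energy estimate.** Suppose that $b=\delta\psi_t>0$. By (3.3),
$$D\ge J(\delta u)-J(\delta u+\eta-b).$$
If $b\ge2\eta$, then (2.1) gives $Db\ge cG(b)$. If $b<2\eta$, then (2.1) gives $Db\ge-CG(\eta)$, and also $G(b)\le CG(\eta)$. In both cases $Db\ge cG(b)-CG(\eta)$. By symmetry in $x,y$ and (3.2),
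$$\Phi(t):=\int\psi_t+\iint_{B\times B}G(|\delta\psi_t|)\,k\le C\iint_{E_t\times B}G(\eta)\,k.$$
For $p\le2$ use $G(\eta)\le\eta^p$, and for $p>2$ use Hölder's inequality. This gives
$$\Phi(t)\le\begin{cases}C\varepsilon^p|E_t|,&p\le2,\\[1mm] C\varepsilon^2|E_t|^{2/p}N(t)^{1-2/p},&p>2,\end{cases} \tag{5.1}$$
where
$$N(t)=\iint_{E_t\times B}\big(|\delta u|^p+|x-y|^p\big)k.$$
Since $u\in W^{s,p}(B)$, it follows that $\Phi(\varepsilon\rho)\le C\varepsilon^\gamma$.

From now on let $0<t<\tau\le\varepsilon\rho$, so that $\psi_\tau\ge\tau-t$ on $E_t$.

**Bound for $|E_t|$.** Since $u$ is bounded on $B$ and $0\le\psi_\tau\le\rho$, we have $G(|\delta\psi_\tau|)\ge c|\delta\psi_\tau|^q$ and $\psi_\tau^q\le C\psi_\tau$. The embedding with $\sigma=sp/q$ therefore gives $\int\psi_\tau^m\le C\Phi(\tau)^{m/q}$.

Also $\int\psi_\tau\le\Phi(\tau)$ and $1<\gamma<m$. By Hölder's inequality, $\int\psi_\tau^\gamma\le C\Phi(\tau)^{1+\theta}$ with $\theta=\frac{\gamma-1}{m-1}\big(\frac mq-1\big)>0$. Hence
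$$|E_t|\le C(\tau-t)^{-\gamma}\,\Phi(\tau)^{1+\theta}. \tag{5.2}$$

**Bound for $N(t)$ when $p>2$.** Write $\psi=\psi_\tau$, $\tilde u=u-\inf_Bu$ and $M=\sup_B\tilde u$. Test (1.2) with $\varphi=\tilde u\psi^2$. Both $f(x,u)$ and $\int_{B^c}|J(\delta u)|\,k\,dy$ are bounded on $B_\rho$, so
$$\iint_{B\times B}J(\delta u)\,\delta\varphi\;k\le C\int\psi^2\le C\Phi(\tau).$$
The integrand is symmetric in $x,y$, so consider pairs with $\psi(x)\ge\psi(y)$. We have
$$\delta\varphi=\psi(x)^2\delta u+\tilde u(y)\big(\psi(x)+\psi(y)\big)\delta\psi.$$
By Young's inequality,
$$J(\delta u)\,\delta\varphi\ge\psi(x)^2|\delta u|^p-2M\psi(x)|\delta u|^{p-1}|\delta\psi|\ge\tfrac12\psi(x)^2|\delta u|^p-2M^2G(|\delta\psi|).$$
It follows that $\iint_{B\times B}\psi(x)^2\big(|\delta u|^p+|x-y|^p\big)k\le C\Phi(\tau)$, and therefore
$$N(t)\le C(\tau-t)^{-2}\,\Phi(\tau). \tag{5.3}$$

**Iteration.** For every $p>1$, (5.1)–(5.3) give
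$$\Phi(t)\le C\Big(\frac{\varepsilon}{\tau-t}\Big)^{\gamma}\Phi(\tau)^{1+\beta},\qquad\beta=\gamma\theta/p>0.$$
Put $Y_j=\Phi\big(\tfrac{\varepsilon\rho}2(1+2^{-j})\big)$ for $j\ge0$. Then
$$Y_{j+1}\le C_2\,4^jY_j^{1+\beta},\qquad Y_0\le C\varepsilon^\gamma,$$
with constants independent of $\varepsilon$. Fix $\varepsilon$ so small that $C_2Y_0^\beta\le4^{-1/\beta}$. By induction, $Y_j\le4^{-j/\beta}Y_0$, so $Y_j\to0$.

Since $\int\psi_{\varepsilon\rho/2}\le Y_j$ for all $j$, the function $\psi_{\varepsilon\rho/2}$ vanishes a.e. But it is continuous and equals $\varepsilon\rho/2$ at the origin. This contradiction proves Lemma 3 in general, and completes the proofs of Theorems 1 and 2. ∎

## References

1. A. Biswas, S. Roy, A. Sen, *Strong comparison principle and symmetry results for the fractional $p$-Laplacian*, arXiv:2606.08559 (2026).
2. W. Chen, C. Li, *Maximum principles for the fractional $p$-Laplacian and symmetry of solutions*, Adv. Math. 335 (2018), 735–758.
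3. E. Di Nezza, G. Palatucci, E. Valdinoci, *Hitchhiker's guide to the fractional Sobolev spaces*, Bull. Sci. Math. 136 (2012), 521–573.
4. A. Iannizzotto, S. Mosconi, N. S. Papageorgiou, *On the logistic equation for the fractional $p$-Laplacian*, Math. Nachr. 296 (2023); arXiv:2101.05535.
5. A. Iannizzotto, S. Mosconi, M. Squassina, *Global Hölder regularity for the fractional $p$-Laplacian*, Rev. Mat. Iberoam. 32 (2016), 1353–1392.
6. S. Jarohs, *Strong comparison principle for the fractional $p$-Laplacian and applications to starshaped rings*, Adv. Nonlinear Stud. 18 (2018), 691–704.
7. O. A. Ladyzhenskaya, N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.
8. J. Li, Z. Wang, *Strong comparison principles for the homogeneous fractional $p$-Laplace equation and applications*, arXiv:2612.16154 (2026).
9. M. Xu, H. Yang, *The direct moving plane method for weak solutions of the fractional $p$-Laplacian*, arXiv:2609.02225 (2026).
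10. D. Ye, W. Zhang, *Comparison principles and symmetry for subquadratic fractional $p$-Laplacian equations*, arXiv:2609.02626 (2026).
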